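\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\bf A short proof of the convergence to nonlinear diffusion waves for the $M_1$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We consider a damped hyperbolic system that contains both the
one-dimensional $M_1$ model of radiative transfer and the damped $p$-system. Zhang and Zhu
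proved that small perturbations of its weak diffusion waves exist globally and decay at
explicit rates, which improve under an $L^1$ condition. We give a short proof of their theorem,
with the same hypotheses and all the rates. One multiplier identity and one chain-rule estimate
yield a single weighted inequality that controls all derivatives at once. Both sets of rates
follow from it, the second after one application of the heat semigroup.

\medskip\noindent\textbf{Key Words:} $M_1$ model, nonlinear diffusion waves, Darcy's law,
time-weighted energy, decay rates.

\medskip\noindent\textbf{AMS Subject Classification:} 85A25, 35L65, 35B40.

\section{Introduction and main results}\label{S1}

The $M_1$ model replaces the kinetic equation of radiative transfer by a hyperbolic system for
two angular moments, see \cite{BCD,GL}. In one dimension, with scattering only and unit speed
of light, the radiative energy $\rho>0$ and the normalized flux $u$ satisfy
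\[
\rho_t+(\rho u)_x=0,\qquad
(\rho u)_t+\Big(\frac{\rho}{3}+\frac{2\rho u^2}{2+\sqrt{4-3u^2}}\Big)_x=-\sigma\rho u,
\]
where $\sigma>0$ is the opacity. In Lagrangian coordinates, with $v=1/\rho$, this is the case
\begin{equation}\label{M1}
\alpha=\sigma,\qquad p(v)=\frac1{3v},\qquad f(v)=\frac1v,\qquad
g(u)=\frac{u^2\sqrt{4-3u^2}}{2+\sqrt{4-3u^2}}
\end{equation}
of the system
\begin{equation}\label{sys}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=-\alpha u+(g(u)f(v))_x,\\
(v,u)|_{t=0}=(v_0,u_0)(x)\to(v_\pm,u_\pm)\quad\text{as }x\to\pm\infty.
\end{cases}
\end{equation}
Here $\alpha>0$, $v_\pm>0$ and $v_+\ne v_-$.

For $g\equiv0$, \eqref{sys} is the damped $p$-system. Hsiao and Liu \cite{HL} showed that its
solutions approach a diffusion wave $(\bar v,\bar u)$ governed by Darcy's law. Nishihara
\cite{N} obtained the $L^\infty$ rates $(t^{-3/4},t^{-5/4})$ for $(v-\bar v,u-\bar u)$ when the
perturbation is small in $H^3\times H^2$. Nishihara, Wang and Yang \cite{NWY} reached
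$(t^{-1},t^{-3/2})$ for perturbations that are also small in $L^1$, by means of an approximate
Green function. See \cite{Z,Mei} for strong waves and better profiles, and \cite{MN,FS} for
variable damping. Zhang and Zhu \cite{ZZ} treated the full system \eqref{sys}, with a weaker
$L^1$ hypothesis and with rates for more time derivatives. Their theorem is the subject of
this paper.

We recall the usual reformulation. By \cite{DP}, the problem
\begin{equation}\label{ode}
(p(\phi))''=\frac\alpha2\,\xi\phi',\qquad \phi(\pm\infty)=v_\pm,
\end{equation}
has a unique solution, and it is monotone. The shifted diffusion wave is
\[
\bar v=\phi(\xi),\qquad \bar u=-\frac1\alpha p(\bar v)_x,\qquad \xi=\frac{x+x_0}{\sqrt{1+t}},
\]
and it satisfies $\bar v_t=\bar u_x$. Fix $m_0\in C_0^\infty(\R)$ with $\int m_0\dd x=1$, and put
\[
\hat v=-\frac{u_+-u_-}{\alpha}\,\ee^{-\alpha t}m_0(x),\qquad
\hat u=\ee^{-\alpha t}\Big(u_-+(u_+-u_-)\int_{-\infty}^xm_0\dd y\Big),
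\]
so that $\hat v_t=\hat u_x$ and $\hat u_t=-\alpha\hat u$. Write $\tilde v=\bar v+\hat v$ and
$\tilde u=\bar u+\hat u$. Choose $x_0$ so that $v_0-\tilde v(\cdot,0)$ has integral zero, and set
\[
V=\int_{-\infty}^x(v-\tilde v)\dd y,\qquad z=u-\tilde u .
\]
With $Q(v,u)=g(u)f(v)-p(v)$, problem \eqref{sys} becomes $z=V_t$ and
\begin{equation}\label{eq}
\begin{cases}
V_{tt}+\alpha V_t=\big[Q(v,u)+p(\bar v)\big]_x-\bar u_t,\qquad
v=\tilde v+V_x,\quad u=\tilde u+V_t,\\
(V,V_t)|_{t=0}=(V_0,z_0).
\end{cases}
\end{equation}

\noindent{\bf Notations.} The norms of $L^2(\R)$ and $H^m(\R)$ are $\|\cdot\|$ and
$\|\cdot\|_m$. For an interval $J$, let $X(J)=\bigcap_{k=0}^3C^k(J;H^{3-k})$. The constants
$C,c>0$ and all smallness thresholds depend only on $p,f,g,\alpha,m_0,v_-,u_-$. We put
\[
\delta=|v_+-v_-|+|u_+-u_-|,\qquad I_0=\|V_0\|_3+\|z_0\|_2+\delta .
\]

The hypotheses are those of \cite{ZZ}:
\begin{align}
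&g(s)f'(y)-p'(y)>0\quad\text{for $|s|\le|u_\pm|$ and all $y$ between $v_-$ and $v_+$ inclusive},
\label{H1}\\
&p,f\in C^3(\R^+),\qquad p'<0,\qquad g\in C^3(\R),\qquad g(0)=g'(0)=0.\label{H2}
\end{align}

\begin{theorem}[Zhang and Zhu \cite{ZZ}]\label{T}
Assume \eqref{H1} and \eqref{H2}. If $I_0$ is small enough, then \eqref{eq} has a unique
solution $V\in X([0,\infty))$. In particular $z\in C^k([0,\infty);H^{2-k})$ for $k=0,1,2$.
The quantity
\begin{align*}
\Phi(t)={}&\sum_{k=0}^3(1+t)^{\frac k2}\|\partial_x^kV\|
+\sum_{k=0}^2(1+t)^{1+\frac k2}\|\partial_x^kz\|\\
&+(1+t)^2\|z_t\|+(1+t)^{\frac52}\big(\|z_{xt}\|+\|z_{tt}\|\big)
\end{align*}
satisfies
\begin{equation}\label{R1}
\Phi(t)\le CI_0 .
\end{equation}
If moreover $\Lambda:=\|V_0+\frac1\alpha z_0\|_{L^1}$ is finite, then
\begin{equation}\label{R2}
\Phi(t)\le C(I_0+\Lambda)(1+t)^{-\frac14}.
\end{equation}
\end{theorem}

\begin{remark}
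Neither $u_\pm$ nor $\Lambda$ has to be small. For the model \eqref{M1} one finds
$gf'-p'=(\sqrt{4-3u^2}-1)^2/(3v^2)$, so \eqref{H1} holds whenever $|u_\pm|<1$. Only the values
of $g$ near the interval between $0$ and $u_-$ enter the proof.
\end{remark}

\begin{remark}
In \cite{ZZ} the functions $p,f,g$ are also taken to be smooth, and four derivatives of $\phi$
are used. We use only \eqref{H2}. A reader who is content with $p\in C^4$ can skip
Section \ref{S33}.
\end{remark}

The proof in \cite{ZZ} goes through eleven energy identities, estimates the nonlinear terms of
each one separately, and analyzes an integral representation with eight terms. The energy
estimates are then run again with new weights. Three observations shorten this.

First, we keep the exact coefficients $Q_v(v,u)$ and $Q_u(v,u)$ in the principal part. All
derivatives of $V$ of order at most two then solve one linear equation. Once each derivative is
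given its parabolic weight, all the source terms obey the same bound (Lemma \ref{Lsrc}).

Second, we use the slowly growing weight $\tau=K+t/K$ in place of $1+t$. The terms produced by
differentiating the weights are then absorbed by the dissipation, and no induction on the order
of the derivatives or on the power of the weight is needed. The resulting inequality \eqref{key}
gives \eqref{R1}, and it reduces \eqref{R2} to the decay of $\|V\|$.

Third, $V+V_t/\alpha$ solves a heat equation whose source is the derivative of an $L^2$
function, up to the exponentially small term $(g(\hat u)f(\bar v))_x$. Splitting off this term
removes the difficulty that $\hat u\notin L^2$.

The tools themselves are known. The reformulation comes from \cite{HL,N}, and time-weighted
multipliers for damped wave equations go back at least to Matsumura \cite{Ma}. Lyapunov
functionals with a small multiple of $t$ as weight are familiar in hypocoercivity.
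Crin-Barat, Shou and Zuazua \cite{CSZ} apply them to damped hyperbolic systems near constant
states. The combination $V+V_t/\alpha$ is a standard device, see for example \cite{FS}. The plan
of estimating only $\|V\|$ by a constant-coefficient heat kernel and passing the gain to the
derivatives by weighted energies is that of \cite{ZZ}, where it is credited to Nishikawa and to
Geng and Zhang. Our contribution is the unified estimate, together with the correction of
``good unknown'' type in Section \ref{S33}. No lemma of \cite{ZZ} is used.

Section \ref{S2} fixes the weights and collects the facts we need about the profile and the
local theory. Section \ref{S3} contains the proof.

\section{Preliminaries}\label{S2}

By \eqref{H1}, $Q_v>0$ on the segment $\{(v_-,su_-):0\le s\le1\}$. Fix a compact rectangle
$\cO\subset\R^+\times\R$ containing this segment in its interior, and $c_0>0$, such that
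\[
c_0\le Q_v\le c_0^{-1}\ \text{ on }\cO,\qquad 2c_0\le\alpha\le(2c_0)^{-1}.
\]
Define
\[
K=20c_0^{-2},\qquad \tau=\tau(t)=K+t/K .
\]
Then $\tau$ is comparable to $1+t$, $\tau\ge\max\{1,4/\alpha\}$, and $\tau'\le1$.
For $\beta=(k,l)$ we write
\[
\partial^\beta=\partial_x^k\partial_t^l,\qquad |\beta|=k+l,\qquad [\beta]=\frac k2+l,\qquad
D^\beta=\tau^{[\beta]}\partial^\beta .
\]
Since $[\beta]$ is additive, the Leibniz and chain rules hold with $D$ in place of $\partial$.
Let $\chi=\ee^{-c\xi^2}$ with $c$ small, and note that $\|\chi\|\le C\tau^{1/4}$.

\begin{lemma}\label{Lprof}
If $\delta$ is small and $|\beta|\le3$, then
\begin{align}
&|D^\beta\bar u|\le C\delta\tau^{-\frac12}\chi,\qquad |D^\beta\tilde u|\le C\tau^{-\frac12},\qquad
\|D^\beta\hat v\|\le C\delta\tau^{-\frac34},\label{p1}\\
&|D^\beta\bar v|\le C\delta\chi,\qquad |D^\beta\tilde v|\le C\delta
\qquad\text{if }\beta\ne0,\label{p2}\\
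&\|D^\beta\tilde v\|+\tau^{\frac12}\|D^\beta\tilde u\|\le C\delta\tau^{\frac14}
\qquad\text{if $\partial^\beta$ contains $\partial_x$}.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ode}, $\psi=(p(\phi))'$ solves $\psi'=\alpha\xi\psi/(2p'(\phi))$. Hence $\psi$ has one
sign and $|\psi(0)|\ee^{-C\xi^2}\le|\psi|\le|\psi(0)|\ee^{-c\xi^2}$. Since
$\int\psi=p(v_+)-p(v_-)$, we get $|\psi(0)|\le C\delta$. Differentiating $\phi'=\psi/p'(\phi)$
and $\psi'=\alpha\xi\phi'/2$ twice gives
\begin{equation}\label{gauss}
|\psi|+|\psi^{(i)}|+|\phi^{(i)}|\le C\delta\ee^{-c\xi^2},\qquad 1\le i\le3 .
\end{equation}
This proves the bounds for $\bar v$ and for $\bar u=-\alpha^{-1}(1+t)^{-1/2}\psi(\xi)$. The rest
follows because $\hat u$, $\hat v$ and their derivatives are $O(\ee^{-\alpha t})$, while $\hat v$
and $\hat u_x$ are constant multiples of $(u_+-u_-)\ee^{-\alpha t}m_0$.
\end{proof}

As long as $(v,u)\in\cO$, equation \eqref{eq} is a first-order quasilinear hyperbolic system for
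$(V_x,V_t)$, with symmetrizer $\mathrm{diag}(Q_v,1)$ and $C^2$ coefficients. Kato's local
existence theorem \cite{K} in $H^2(\R)$ therefore gives the following statement. The regularity
of $V_{ttt}$ is read off from the equation.

\begin{lemma}\label{Lloc}
There are $\varepsilon_1,T_1>0$ with the following property. For every $t_0\ge0$ and all Cauchy
data with $\|V(t_0)\|_3+\|V_t(t_0)\|_2+\delta\le\varepsilon_1$, the equation in \eqref{eq} has a
unique solution in $X([t_0,t_0+T_1])$.
\end{lemma}

We shall also use the Sobolev inequality $\|w\|_{L^\infty}^2\le2\|w\|\|w_x\|$ and, for a fixed
$\nu>0$, the heat semigroup bounds
\begin{equation}\label{heat}
\|\ee^{\nu t\partial_x^2}w\|\le C(1+t)^{-\frac14}\big(\|w\|_{L^1}+\|w\|\big),\qquad
\|\partial_x\ee^{\nu t\partial_x^2}w\|\le Ct^{-\frac12}\|w\| .
\end{equation}

\section{Proof of Theorem \ref{T}}\label{S3}

Put
\[
e[W]=\|W\|^2+\tau\|W_x\|^2+\tau\|W_t\|^2,\qquad d[W]=\|W_x\|^2+\tau\|W_t\|^2,
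\]
and define the energy and the dissipation by
\[
\cE=\sum_{|\gamma|\le2}\tau^{2[\gamma]}e[\partial^\gamma V],\qquad
\cD=\sum_{|\gamma|\le2}\tau^{2[\gamma]}d[\partial^\gamma V].
\]
The square of each term of $\Phi$ is comparable to a term of $\cE$, so $\Phi^2\le C\cE$.
If $0<|\gamma|\le2$, then $\partial^\gamma V$ is a derivative of $V_x$ or of $V_t$, and
$\|D^\gamma V\|^2$ is one of the terms of $\tau\cD$. Therefore
\begin{equation}\label{ED}
\sum_{0<|\gamma|\le2}\|D^\gamma V\|^2\le\tau\cD,\qquad \cD\le\cE\le\|V\|^2+2\tau\cD .
\end{equation}
For small $I_0$ we have $\cE(0)\le CI_0^2$. Indeed, the identity
$V_{tt}=-\alpha V_t+Q_vv_x+Q_uu_x+p(\bar v)_x-\bar u_t$ and its first derivatives, together with
Lemma \ref{Lprof}, give $\|V_{tt}(0)\|_1+\|V_{ttt}(0)\|\le CI_0$.

\subsection{Proof of \eqref{R1}}\label{S31}

Both parts of the theorem rest on the following a priori estimate.

\begin{proposition}\label{P}
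Let $\varepsilon>0$ be small enough, let $I_0\le\varepsilon$, and let $V\in X([0,T])$ be a
solution of \eqref{eq} with $\cE\le\varepsilon^2$ on $[0,T]$. Then, for $j=0,1$ and $0\le t\le T$,
\begin{equation}\label{key}
\tau^j\cE(t)\le CI_0^2+C\int_0^t\Big\{j\|V\|^2+\tau^{j-\frac32}\big(\cE+I_0^2\big)\Big\}\dd s .
\end{equation}
\end{proposition}

In this subsection we assume $p\in C^4$. This is used once, in case (c) below, and is removed in
Section \ref{S33}. Under the hypotheses of the proposition, set
\[
a=Q_v(v,u),\qquad b=Q_u(v,u),\qquad a_*=-p'(v_-),\qquad
\cL W=W_{tt}+\alpha W_t-(aW_x+bW_t)_x,
\]
\[
\omega=\varepsilon+\tau^{-\frac12},\qquad
\cB=\omega\cD^{\frac12}+\delta\tau^{-\frac34},\qquad
N=\cD^{\frac12}+\delta\tau^{-\frac34}.
\]
The Sobolev inequality and $\cE\le\varepsilon^2$ give
\begin{equation}\label{sup}
|D^\beta V_x|+|D^\beta V_t|\le C\varepsilon\tau^{-\frac12},\qquad |\beta|\le1 .
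\end{equation}
Thus $|v-v_-|+|u-\ee^{-\alpha t}u_-|\le C\varepsilon$, and so $(v,u)\in\cO$. By \eqref{p1},
\eqref{p2} and $g(0)=g'(0)=0$,
\begin{equation}\label{coef}
|u|+|b|\le C\tau^{-\frac12},\qquad
|a-a_*|+\tau|a_t|+\tau^{\frac12}\big(|a_x|+|b_x|\big)\le C\omega .
\end{equation}

\begin{lemma}\label{Llin}
Let $W\in C([0,T];H^1)\cap C^1([0,T];L^2)$ with $\cL W\in L^\infty(0,T;L^2)$, and put
\[
E[W]=\int_\R\big(\alpha W^2+2WW_t+\tau W_t^2+\tau aW_x^2\big)\dd x .
\]
Then $c_0e[W]\le E[W]\le c_0^{-1}e[W]$, the function $E[W]$ is absolutely continuous, and
\begin{equation}\label{lin}
\frac{\mathrm d}{\mathrm dt}E[W]+c_0d[W]\le2\int_\R(W+\tau W_t)\cL W\dd x+C\omega\,d[W].
\end{equation}
\end{lemma}

\begin{proof}
The equivalence follows from $|2WW_t|\le\frac\alpha2W^2+\frac\tau2W_t^2$ and the choice of $c_0$.
Integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}E[W]&+\int_\R\big((2-\tau')aW_x^2+2\alpha\tau W_t^2\big)\dd x
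=2\int_\R(W+\tau W_t)\cL W\dd x\\
&+\int_\R\big(\tau a_tW_x^2-2bW_xW_t+(2+\tau'+\tau b_x)W_t^2\big)\dd x .
\end{align*}
Since $a$ and $b$ are Lipschitz, this identity is justified by mollifying in $x$ and using
Friedrichs' commutator lemma. The last integral is at most $C\omega\,d[W]$ by \eqref{coef} and
$\tau^{-1}\le\omega$.
\end{proof}

\begin{lemma}\label{Lsrc}
For $|\gamma|\le2$,
\begin{equation}\label{src}
\tau^{[\gamma]+\frac12}\|\cL\partial^\gamma V\|\le C\cB .
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\partial^\gamma V$ and $\beta=\gamma+(1,0)$, so that $[\beta]=[\gamma]+\frac12$.
Applying $\partial^\gamma$ to \eqref{eq}, we obtain
\[
\tau^{[\beta]}\cL W=\big\{D^\beta Q(v,u)-aD^\beta V_x-bD^\beta V_t+D^\beta p(\bar v)\big\}
-\tau^{[\beta]}\big(a_xW_x+b_xW_t+\partial^\gamma\bar u_t\big).
\]
(Fourth derivatives of $V$ are understood in $H^{-1}$. They cancel inside the braces.)
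The second group has norm at most $C\cB$ by \eqref{coef} and \eqref{p1}.

By the chain rule, each term of $D^\beta Q(v,u)$ is $\partial_v^i\partial_u^mQ(v,u)$ times $i$
factors $D^{\beta'}v$ and $m$ factors $D^{\beta'}u$, where the nonzero multi-indices $\beta'$ add
up to $\beta$. Insert $v=\tilde v+V_x$ and $u=\tilde u+V_t$ in these factors and multiply out.
Three kinds of terms appear.

(a) \emph{Terms with a factor coming from $V$.} Those with only one factor are $aD^\beta V_x$ and
$bD^\beta V_t$, and they cancel. In the others, every factor has order at most $2$, and at most
one has order $2$. Estimate a $V$-factor of highest order in $L^2$, by $\cD^{1/2}$. Each remaining
factor is $O(\omega)$ by \eqref{sup}, \eqref{p1} and \eqref{p2}. The term therefore has norm at
most $C\omega\cD^{1/2}$.

(b) \emph{The other terms coming from $g(u)f(v)$.} Each of the $m$ factors $D^{\beta'}\tilde u$
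carries a gain $\tau^{-1/2}$. Since $g(0)=g'(0)=0$ and $|u|\le C\tau^{-1/2}$, we have
$|g^{(m)}(u)|\tau^{-m/2}\le C\tau^{-1}$ for $0\le m\le3$. Some factor contains $\partial_x$, and we
estimate it in $L^2$ by \eqref{p3}. The term has norm at most
$C\tau^{-1}\delta\tau^{1/4}=C\delta\tau^{-3/4}$.

(c) \emph{The other terms coming from $-p(v)$.} Insert $\tilde v=\bar v+\hat v$ in the factors.
A term containing a factor $D^{\beta'}\hat v$ has norm at most $C\delta\tau^{-3/4}$ by \eqref{p1}
and \eqref{p2}. The remaining terms pair off with those of $D^\beta p(\bar v)$ and give
\[
\big(p^{(i)}(\bar v)-p^{(i)}(v)\big)D^{\beta_1}\bar v\cdots D^{\beta_i}\bar v,\qquad 1\le i\le3 .
\]
As $p^{(i)}$ is locally Lipschitz, these have norm at most $C\delta\|V_x+\hat v\|\le C\cB$.
\end{proof}

For $V$ itself we also need the divergence form of the equation.

\begin{lemma}\label{Ldiv}
We have $V_{tt}+\alpha V_t=a_*V_{xx}+h_x+r$, where
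\begin{equation}\label{hr}
\|h\|\le C\omega\big(\|V_x\|+\|V_t\|\big)+C\delta\tau^{-\frac34},\qquad
\|r\|_{L^1}+\|r\|\le C\delta\ee^{-\alpha t}.
\end{equation}
\end{lemma}

\begin{proof}
Take $r=(g(\hat u)f(\bar v))_x$ and
\[
h=\big[g(u)f(v)-g(\hat u)f(\bar v)\big]-\big[p(v)-p(\bar v)+a_*V_x\big]+\alpha^{-1}p(\bar v)_t .
\]
The bound for $r$ follows from $|r|\le C\ee^{-\alpha t}(|\hat u_x|+|\bar v_x|)$. By the mean value
theorem, the first bracket is at most $C\tau^{-1/2}(|V_x|+|\hat v|+|V_t|+|\bar u|)$ in absolute
value, and the second is at most $C\varepsilon|V_x|+C|\hat v|$. Finally, Lemma \ref{Lprof} gives
$\|\hat v\|+\tau^{-1/2}\|\bar u\|+\|\bar v_t\|\le C\delta\tau^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Apply \eqref{lin} to $W=\partial^\gamma V$, $|\gamma|\le2$. For $\gamma\ne0$, \eqref{src} and
\eqref{ED} give
\begin{equation}\label{pair}
\tau^{2[\gamma]}\Big|\int_\R(W+\tau W_t)\cL W\dd x\Big|
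\le C\cB\big(\tau^{[\gamma]-\frac12}\|W\|+\tau^{[\gamma]+\frac12}\|W_t\|\big)\le C\cB N .
\end{equation}
For $\gamma=0$, the part with $\tau V_t$ is bounded in the same way. For the other part, write
$\cL V=(h+(a_*-a)V_x-bV_t)_x+r$ and integrate by parts. By \eqref{hr} and \eqref{coef},
\[
\Big|\int_\R V\cL V\dd x\Big|\le C\cB N+C\delta\ee^{-\alpha t}\|V\| .
\]

Now let $\cF=\sum_{|\gamma|\le2}\tau^{2[\gamma]}E[\partial^\gamma V]$, so that
$c_0\cE\le\cF\le c_0^{-1}\cE$. Multiply \eqref{lin} by $\tau^{j+2[\gamma]}$ and sum over $\gamma$.
By \eqref{ED} and the choice of $K$, the derivatives of the weights contribute
\[
\frac{\tau^{j-1}}{K}\sum_{|\gamma|\le2}(j+2[\gamma])\tau^{2[\gamma]}E[\partial^\gamma V]
\le\frac{5\tau^{j-1}}{c_0K}\big(j\|V\|^2+2\tau\cD\big)\le j\|V\|^2+\frac{c_0}2\tau^j\cD .
\]
Since $\omega\cD\le\cB N$, we obtain
\begin{equation}\label{sum}
\frac{\mathrm d}{\mathrm dt}(\tau^j\cF)+\frac{c_0}2\tau^j\cD
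\le j\|V\|^2+C\tau^j\big(\cB N+\delta\ee^{-\alpha t}\|V\|\big).
\end{equation}
For every $\eta>0$ we have $\tau^{-1/2}\le\eta+\eta^{-2}\tau^{-3/2}$. Together with Young's
inequality and $\cD\le\cE$, this gives
\[
\cB N+\delta\ee^{-\alpha t}\|V\|\le C(\varepsilon+\eta)\cD+C_\eta\tau^{-\frac32}(\cE+\delta^2).
\]
For small $\eta$ and $\varepsilon$, the first term is absorbed by the left side of \eqref{sum}.
Hence
\begin{equation}\label{diff}
\frac{\mathrm d}{\mathrm dt}(\tau^j\cF)\le j\|V\|^2+C\tau^{j-\frac32}(\cE+\delta^2),
\end{equation}
and integration yields \eqref{key}.
\end{proof}

Take $j=0$ in \eqref{key}. Since $\tau^{-3/2}$ is integrable, Gronwall's inequality gives
\begin{equation}\label{bdd}
\cE(t)\le CI_0^2
\end{equation}
for as long as $\cE\le\varepsilon^2$, with $C$ independent of $\varepsilon$ and $T$. Fix a small
$\varepsilon$, and take $I_0\le\varepsilon$ so small that $\cE(0)$ and $CI_0^2$ are at most
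$\varepsilon^2/4$. The continuous function $\cE$ then never reaches $\varepsilon^2$. By
Lemma \ref{Lloc} the solution is global and unique, and \eqref{bdd} holds for all $t\ge0$. This
proves \eqref{R1}.

\subsection{Proof of \eqref{R2}}\label{S32}

Let $M=M(t)=\sup_{0\le s\le t}\tau(s)^{1/4}\|V(s)\|$. By \eqref{key} with $j=1$ and \eqref{bdd},
\begin{equation}\label{EM}
\cE(t)\le C(I_0+M)^2\tau^{-\frac12}.
\end{equation}
So it suffices to bound $M$. By Lemma \ref{Ldiv}, the function $S=V+V_t/\alpha$ solves
\[
\alpha S_t-a_*S_{xx}=\tilde h_x+r,\qquad \tilde h=h-\frac{a_*}\alpha V_{xt}.
\]
We have $\|V_x\|+\|V_t\|+\tau\|V_{xt}\|\le C\tau^{-1/2}\cE^{1/2}$. Using \eqref{hr}, and then
\eqref{EM} and \eqref{bdd}, we find
\[
\|\tilde h\|\le C\varepsilon\tau^{-\frac12}\cE^{\frac12}+C\tau^{-1}\cE^{\frac12}
+C\delta\tau^{-\frac34}\le C(I_0+\varepsilon M)\tau^{-\frac34}.
\]
Duhamel's formula and \eqref{heat} now give
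\begin{align*}
\|S(t)\|\le{}&C(\Lambda+I_0)(1+t)^{-\frac14}
+C(I_0+\varepsilon M)\int_0^t(t-s)^{-\frac12}(1+s)^{-\frac34}\dd s\\
&+C\delta\int_0^t(1+t-s)^{-\frac14}\ee^{-\alpha s}\dd s\\
\le{}&C(\Lambda+I_0+\varepsilon M)\tau^{-\frac14}.
\end{align*}
Since $\|V-S\|=\|V_t\|/\alpha\le CI_0\tau^{-1}$, it follows that
$M\le C(\Lambda+I_0)+C\varepsilon M$. Here $C$ is independent of $\varepsilon$ and $\Lambda$, so we
may assume that $\varepsilon$ was fixed with $C\varepsilon\le\frac12$. Then
$M\le C(\Lambda+I_0)$, and \eqref{EM} gives \eqref{R2}.

\subsection{Proof of Proposition \ref{P} when $p$ is only $C^3$}\label{S33}

The assumption $p\in C^4$ was used only in case (c) of Lemma \ref{Lsrc} with $i=3$, which requires
$|\gamma|=2$. Fix such a $\gamma=(k,l)$ and write $\partial^\gamma=\partial_1\partial_2$ with
$\partial_1,\partial_2\in\{\partial_x,\partial_t\}$. For $p\in C^3$, the proof of that lemma shows
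that
\begin{equation}\label{rough}
\tau^{[\gamma]+\frac12}\|\cL\partial^\gamma V-P\|\le C\cB,\qquad
P=\big(p'''(\bar v)-p'''(v)\big)\bar v_x\,\partial_1\bar v\,\partial_2\bar v .
\end{equation}
We cancel $P$ by adding to $\partial^\gamma V$ the lower-order term $\Gamma=\theta q$, where
\[
q=p'(v)-p'(\bar v),\qquad
\theta=\frac{\partial_1\bar v\,\partial_2\bar v}{p'(\bar v)\bar v_x}
=(1+t)^{\frac12-[\gamma]}\Big(-\frac\xi2\Big)^l\frac{\phi'(\xi)}{p'(\phi(\xi))}.
\]
By \eqref{gauss}, $|D^\beta\theta|\le C\delta\tau^{\frac12-[\gamma]}\chi$ for $|\beta|\le2$.

Let $w=v-\bar v=V_x+\hat v$ and $n=\sum_{|\beta|\le2}\|D^\beta w\|$. Then
\begin{equation}\label{n}
n\le CN,\qquad \tau n^2\le C\big(\cE+\delta^2\tau^{-\frac12}\big),\qquad \delta N\le\cB .
\end{equation}
For $\partial,\partial'\in\{\partial_x,\partial_t\}$ we have
\begin{align*}
\partial q={}&p''(v)\partial w+(p''(v)-p''(\bar v))\partial\bar v,\\
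\partial\partial'q={}&p''(v)\partial\partial'w+(p''(v)-p''(\bar v))\partial\partial'\bar v
+p'''(v)(\partial w\,\partial'v+\partial\bar v\,\partial'w)\\
&+(p'''(v)-p'''(\bar v))\partial\bar v\,\partial'\bar v .
\end{align*}
Call the last term, and its product with $\theta$, the rough part. The Leibniz rule gives
\begin{equation}\label{Gam}
\tau^{[\gamma]-\frac12}\|D^\beta\Gamma\|\le C\delta n,\qquad|\beta|\le1 .
\end{equation}
For $|\beta|=2$ the same bound holds apart from the rough part, which contributes at most
$C\delta\|\chi\|\le C\delta\tau^{1/4}$ to the left side.

Now expand
\[
\tau\cL\Gamma=\tau^{-1}D^{(0,2)}\Gamma-\tau^{-\frac12}bD^{(1,1)}\Gamma-aD^{(2,0)}\Gamma
+(\alpha-b_x)D^{(0,1)}\Gamma-\tau^{\frac12}a_xD^{(1,0)}\Gamma .
\]
All coefficients are bounded, and the first two are $O(\tau^{-1})$ by \eqref{coef}. So every
contribution to $\tau^{[\gamma]+1/2}\cL\Gamma$ has norm at most $C\cB$, except that of the rough
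part of $-a\Gamma_{xx}$. By the choice of $\theta$, this rough part equals $aP/p'(\bar v)$. Adding
it to $P$, we get
\[
\Big(1+\frac a{p'(\bar v)}\Big)P=\frac{g(u)f'(v)-q}{p'(\bar v)}\,P .
\]
Here $|g(u)|\le C\tau^{-1}$, $\|q\|\le Cn$ and $\tau^{[\gamma]+1/2}|P|\le C\delta\chi$. With
\eqref{rough} and \eqref{n}, this shows that $W_\gamma=\partial^\gamma V+\Gamma$ satisfies
\[
\tau^{[\gamma]+\frac12}\|\cL W_\gamma\|\le C\cB .
\]

In the definition of $\cF$, replace $\partial^\gamma V$ by $W_\gamma$ for the three indices with
$|\gamma|=2$, keeping $\cE$ and $\cD$ as they are. Lemma \ref{Llin} applies to $W_\gamma$, and
\eqref{pair} holds for it by \eqref{Gam}. By \eqref{Gam}, \eqref{ED} and \eqref{n}, the replacement
changes $\tau^{2[\gamma]}d[\,\cdot\,]$ and $\tau^{2[\gamma]-1}e[\,\cdot\,]$ by at most
$C\delta N^2\le C\cB N$. Hence \eqref{sum}, and with it \eqref{diff}, holds for the new $\cF$.

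By \eqref{Gam} and the second bound in \eqref{n}, the replacement also changes
$\tau^{2[\gamma]}e[\,\cdot\,]$ by at most $C\delta(\cE+\delta^2\tau^{-1/2})$. For small $\delta$ we
therefore have
\[
\frac{c_0}2\cE-C\delta^2\tau^{-\frac12}\le\cF\le C(\cE+\delta^2).
\]
Since $\tau^{j-1/2}\le C+C\int_0^t\tau^{j-3/2}\dd s$, integrating \eqref{diff} again gives
\eqref{key}. The deduction of \eqref{R1} and \eqref{R2} from \eqref{key} did not use $p\in C^4$,
so the proof of Theorem \ref{T} is complete. \qed

\end{document}
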